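# Hall drag of mobile impurities to all orders in the interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mobile impurity in a Chern insulator acquires a Hall drag, which jumps when the insulator changes its Chern number. This jump has been known only to second order in the impurity–fermion coupling $g$. We prove that the full perturbation series for the drag converges in a range of couplings that does not shrink as the gap closes, and we determine the jump exactly in this range. It is fixed by the change in Chern number and by the displacement of the Dirac point caused by moving polarons. For the continuum Dirac model we evaluate the third order and show that the jump survives at the particle-hole symmetric point, where the second order vanishes. For a heavy impurity we obtain the leading term in the inverse mass in closed form at arbitrary coupling. It is resonantly enhanced, and reverses sign, when the impurity binds a majority particle or hole.

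## I. Introduction

A single impurity probes a many-body system without changing its phase. If the host is topological, it is natural to ask which features of the impurity's motion are controlled by that topology. Bound states with anyons [1,2] and chiral polarons at an edge [3] are two examples.

For a polaron in the bulk of a Chern insulator, the relevant observable is the Hall drag: the transverse impurity current produced by a force on the majority particles. Camacho-Guardian *et al.* [4] computed it to order $g^2$ and found a jump at the topological transition. Pimenov *et al.* [5] traced the jump to the singular Berry curvature of the Dirac cone and derived its $g^2$ coefficient. They also argued that a drag of order $g^3$ remains at the particle-hole symmetric points of the Haldane model, and they left strong coupling open. To our knowledge, the jump has not been determined beyond second order (see Ref. [6] for a review). Going further requires care, because the gap that would normally control the expansion closes exactly where the jump occurs.

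Here we show that the expansion converges uniformly through the transition, and that the jump is given to all orders by one component of the forward scattering amplitude between a polaron and a Dirac fermion. The result of Ref. [5] is the first term of this formula. We then compute the next term, and we solve the heavy-impurity limit for arbitrary coupling.

Several of our tools have precedents. Abdesselam and Hasler [7] used a tree expansion to prove analyticity of the energy of a particle coupled to massless bosons. We adapt this strategy to fermion loops and current correlators, and derive the tree bound from a differential equation in the manner of Brydges and Kennedy [8]. The separation of a conductivity into a Dirac part and a continuous remainder is used in work on the interacting Haldane model [9,10], where Ward identities make the jump of the *total* Hall conductivity universal. Forward-scattering corrections to the anomalous Hall effect of metals appear in Refs. [11,12].

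Section II defines the problem and Sec. III states the general result. Sections IV and V apply it to the continuum and Haldane models. Section VI discusses measurements and Sec. VII concludes. The proofs are in the Appendices.

## II. Drag transconductivity beyond second order

We consider two-band majority fermions and one impurity with position $\mathbf R$ and momentum $\mathbf p$, in an area $A_0$:

$$
H=\sum_{\mathbf k}\psi^\dagger_{\mathbf k}H_\uparrow(\mathbf k)\psi_{\mathbf k}+\epsilon(\mathbf p)+\frac{g}{A_0}\sum_{\mathbf k,\mathbf k'}\psi^\dagger_{\mathbf k}\,w(\mathbf k,\mathbf k')\,\psi_{\mathbf k'}\,e^{-i(\mathbf k-\mathbf k')\cdot\mathbf R}. \tag{1}
$$

The matrix $H_\uparrow=h_0+\mathbf h\cdot\boldsymbol\sigma$ has eigenvalues $-E_1$ and $E_2$, with projectors $\Pi_{1,2}=(1\mp\mathbf h\cdot\boldsymbol\sigma/h)/2$ and $h=|\mathbf h|$. Majority energies and momenta are measured from the Dirac point. We set $\hbar$, the charge and the Dirac velocity to one, and write $\int_{\mathbf k}=\int d^2k/(2\pi)^2$. We assume the following.

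1. The majority momenta fill a Brillouin zone or a disc $k\le\Lambda$, and $H_\uparrow=H_c(\mathbf k)+m\sigma_z$, with smooth $H_c=k_x\sigma_x+k_y\sigma_y+O(k^2)$.
2. The gap closes only at this cone: $E_{1,2}\ge c\sqrt{k^2+m^2}$ for $|m|\le m_0$, with $c>0$.
3. The vertex $w(\mathbf k,\mathbf k')=w(\mathbf k',\mathbf k)^\dagger$ is smooth, with $\|w\|\le1$.
4. The impurity dispersion is $p^2/2M$, or a finite-range tight-binding band with $\epsilon(\mathbf p)\ge\epsilon(0)=0$.

The polaron of momentum $\mathbf P$ is defined by imaginary-time projection of the state with a filled lower band and impurity momentum $\mathbf P$. The currents are $J_\downarrow^x=\partial_x\epsilon(\mathbf p)$ and $J^y_\uparrow=\sum_{\mathbf k}\psi_{\mathbf k}^\dagger J\psi_{\mathbf k}$, where $J=\partial_yH_\uparrow$. To first order in the impurity density $n_\downarrow$, the Hall drag is

$$
\sigma_{\downarrow\uparrow}=-i\,n_\downarrow\int d\tau\,\tau K(\tau),\qquad K(\tau)=\langle T_\tau J_\downarrow^x(\tau)J_\uparrow^y(0)\rangle_{\rm conn}, \tag{2}
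$$

evaluated at $\mathbf P=0$. This is the term linear in frequency of the Matsubara correlator, as in Ref. [5].

We will need the noninteracting Hall bubble with the $x$ current replaced by a constant matrix $\Gamma=r_0+\mathbf r\cdot\boldsymbol\sigma$:

$$
\mathcal S[\Gamma]=-i\int_{\mathbf k}\frac{\operatorname{tr}[\Gamma(\Pi_2J\Pi_1-\Pi_1J\Pi_2)]}{(2h)^2}=\frac12\int_{\mathbf k}\frac{\mathbf r\cdot(\mathbf h\times\partial_y\mathbf h)}{h^3}. \tag{3}
$$

Near the cone the last integrand is $(k_xr_z-mr_x)/(k^2+m^2)^{3/2}+O(1/k)$, uniformly in $m$. The term with $k_x$ is odd and the remainder is integrable. Therefore

$$
\mathcal S[\Gamma]=-\frac{r_x}{4\pi}\operatorname{sign}(m)+\text{a function continuous at }m=0. \tag{4}
$$

For $\Gamma=\sigma_x$ this gives the jump of the majority Hall conductivity $-\mathcal C/2\pi$. The Chern number $\mathcal C$ increases by one when $m$ turns positive.

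## III. The jump across the phase transition

Let $\mathcal T(\mathbf P)$ be the forward scattering amplitude, at $m=0$, of a majority fermion with zero energy and momentum on a polaron with momentum $\mathbf P$. It is a $2\times2$ matrix, defined explicitly in Eq. (A5). Equivalently, $n_\downarrow\mathcal T(\mathbf P)$ is the majority self-energy at the Dirac point to first order in the density. Set

$$
\lambda(g)=\tfrac12\,\partial_{P_x}\operatorname{tr}\left[\sigma_x\mathcal T(\mathbf P)\right]_{\mathbf P=0}. \tag{5}
$$

**Theorem.** *Under assumptions 1–4 there is a $g_0>0$, independent of $m$, such that the following holds for $|g|<g_0$.*

*(a) The power series in $g$ for $\lambda$ and $\sigma_{\downarrow\uparrow}$ converge, the latter uniformly in $0<|m|\le m_0$.*

*(b) The function $\sigma_{\downarrow\uparrow}+n_\downarrow\lambda\operatorname{sign}(m)/4\pi$ extends continuously to $m=0$. Hence*

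$$
\boxed{\;\Delta\sigma_{\downarrow\uparrow}=-\frac{\Delta\mathcal C}{2\pi}\,n_\downarrow\,\lambda(g).\;} \tag{6}
$$

*(c) The impurity's own Hall conductivity, defined by Eq. (2) with $J^y_\uparrow$ replaced by $J^y_\downarrow$, has no jump.*

By (c), Eq. (6) also gives the jump of the impurity response when the force acts on both species.

The formula has a simple interpretation. Adding the self-energy to $H_\uparrow$ moves the gap minimum by $\delta k_x=-\tfrac12n_\downarrow\operatorname{tr}[\sigma_x\mathcal T(\mathbf P)]$, so

$$
\Delta\sigma_{\downarrow\uparrow}=\frac{\Delta\mathcal C}{2\pi}\,\frac{\partial\,\delta k_x}{\partial P_x}. \tag{7}
$$

Moving polarons thus act on the Dirac fermions as a vector potential, and the drag inherits the Hall response of these fermions to it.

The proof has three steps. We first write the diagrams as a gas of fermion loops that interact only through the impurity recoil (App. A). We then show that the excitation energy of the loops controls this interaction even at $m=0$ (App. B). Finally, we integrate over the time of the majority current vertex and show that everything except $n_\downarrow\mathcal S[\partial_{P_x}\mathcal T]$ is continuous in $m$ (App. C).

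## IV. The jump in the continuum model

The continuum model of Ref. [5] has

$$
\mathbf h=(k_x,\,k_y,\,m+d_1k^2),\qquad h_0=d_2k^2,\qquad w=1,\qquad \epsilon=p^2/2M,
$$

with $|d_2|<|d_1|$. With a cutoff $k\le\Lambda$ it satisfies assumptions 1–4. We write $d_\Lambda=\sqrt{d_1^2+\Lambda^{-2}}$.

### A. Second and third order

Expand $\lambda=g^2\lambda_2+g^3\lambda_3+\dots$. Appendix D gives

$$
\lambda_2=\frac{d_2}{4\pi M\left[(d_\Lambda+1/2M)^2-d_2^2\right]}. \tag{8}
$$

For $\Lambda\to\infty$, Eqs. (6) and (8) reproduce Eq. (14) of Ref. [5], including its sign. The next coefficient is

$$
\begin{aligned}
\lambda_3={}&\lambda_2\int_{\mathbf k}\left(\frac1{D_h(\mathbf k)}-\frac1{D_p(\mathbf k)}\right)\\
&-\frac1{4M^2}\int_{\mathbf k}\int_{\mathbf k'}\frac{\mathbf k\cdot\mathbf k'}{D_pD_hD_{ph}}\left(\frac{\mathbf k}{h}-\frac{\mathbf k'}{h'}\right)\cdot\left(\frac{\mathbf k}{D_p}-\frac{\mathbf k'}{D_h}+\frac{\mathbf k-\mathbf k'}{D_{ph}}\right).
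\end{aligned} \tag{9}
$$

Here $m=0$ and $h'=h(\mathbf k')$. The energies of a particle, a hole and a pair, including recoil, are

$$
D_p=E_2(\mathbf k)+\frac{k^2}{2M},\quad D_h=E_1(\mathbf k')+\frac{k'^2}{2M},\quad D_{ph}=D_p+D_h-\frac{\mathbf k\cdot\mathbf k'}{M}.
$$

For $d_2\ne0$ the first line of Eq. (9) grows as $\ln\Lambda$, so the cutoff is needed from third order on.

The model has the exact symmetry $\sigma_{\downarrow\uparrow}(g,d_2)=-\sigma_{\downarrow\uparrow}(-g,-d_2)$ (App. D). At the particle-hole symmetric point $d_2=0$, all even orders therefore vanish. The second line of Eq. (9) does not. To leading order in $g$ and $1/M$, and for $\Lambda\to\infty$, it gives

$$
\Delta\sigma_{\downarrow\uparrow}\big|_{d_2=0}=-\Delta\mathcal C\;\frac{3(\mathsf G-\ln2)}{32\pi^3}\,\frac{n_\downarrow g^3}{M^2|d_1|^3}, \tag{10}
$$

where $\mathsf G=0.9159\ldots$ is Catalan's constant. A particle-hole asymmetric band structure is thus not necessary for a jump.

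### B. Heavy impurity at arbitrary coupling

For a heavy impurity the restriction $|g|<g_0$ can be lifted. We take the coefficient of $1/M$ in the drag at fixed $m\neq0$, with all negative-energy majority levels filled, and then let $m\to0^\pm$. Define

$$
g_{A,B}=-\frac{4\pi(d_2\pm d_1)}{\ln[1+(d_1^2-d_2^2)\Lambda^2]}. \tag{11}
$$

Appendix E shows that, for every real $g\ne g_A,g_B$, the term of order $1/M$ jumps by

$$
\boxed{\;\Delta\sigma_{\downarrow\uparrow}=-\Delta\mathcal C\,\frac{n_\downarrow d_2}{8\pi^2M(d_\Lambda^2-d_2^2)}\;\frac{g^2}{(1-g/g_A)(1-g/g_B)}.\;} \tag{12}
$$

One of the two critical couplings is attractive and the other repulsive. At each of them a level of the static impurity problem crosses zero energy, and the ground state gains a particle or a hole. Such in-gap levels are familiar for static defects [13]. Equation (12) shows that the jump is resonantly enhanced near this polaron–molecule transition, and that *the molecule and the polaron have jumps of opposite sign*. For $|g|\to\infty$ the jump saturates.

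## V. The jump in the Haldane lattice model

On the transition lines of the Haldane model [14], away from $\phi=0,\pi$, a single isotropic cone closes, and the sublattice offset supplies the term $m\sigma_z$. If the bands do not overlap, assumptions 1 and 2 hold after a change of units and a constant pseudospin rotation that maps $\sigma_z$ to $\pm\sigma_z$. The Theorem then applies to a single-band impurity on the underlying triangular lattice, with any bandwidth.

It also gives a selection rule. Suppose the impurity couples to one sublattice only, so that $w\propto(1\pm\sigma_z)/2$. Every term of $\mathcal T$ begins and ends with this projector, and hence $\operatorname{tr}[\sigma_x\mathcal T]=0$. The drag is then continuous for all $|g|<g_0$, although the Chern number changes.

The two-band honeycomb impurity of Refs. [4,5] falls outside assumption 4, and our proof does not cover it.

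## VI. Measurement of the jump

The two sides of Eq. (7) can in principle be measured independently. The left side is accessible through the transport and dichroism protocols of Ref. [5]. The right side requires locating the majority gap minimum, for instance by Landau–Zener transfer [15], while the impurity cloud moves. Neither $g$ nor $M$ enters the comparison. Since we work to first order in the density, the transition should be approached with $n_\downarrow\|\mathcal T\|\ll|m|$.

Equations (10) and (12) offer two tests that involve only a sign. For particle-hole symmetric bands the jump is odd in $g$. For a heavy impurity in asymmetric bands it reverses across the binding threshold.

## VII. Conclusions

The jump of the polaron Hall drag persists beyond leading-order perturbation theory. In a range of couplings independent of the gap, it is exactly determined by the change in Chern number and one forward scattering amplitude. Higher orders bring two qualitatively new effects: a jump in particle-hole symmetric bands, and a sign reversal upon molecule formation.

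Our bound on $g_0$ is not optimized and depends on the cutoff. Beyond it we have established the jump only at order $1/M$. Strong coupling at finite mass, including the effect of recoil on the poles of Eq. (12), remains open.

## Appendix A: Loop expansion

The free majority propagator is $G(\tau,\mathbf k)=-\Pi_2e^{-E_2\tau}$ for $\tau>0$ and $\Pi_1e^{-E_1|\tau|}$ for $\tau\le0$. We expand in $g$ and apply Wick's theorem to the majority fermions. An amputated open line with $n$ vertices and external momentum $\mathbf k$ has the matrix weight

$$
d\nu_{\mathbf k}=g^n\,w(\mathbf k,\mathbf k_1)G(\tau_1-\tau_2,\mathbf k_1)\cdots G(\tau_{n-1}-\tau_n,\mathbf k_{n-1})w(\mathbf k_{n-1},\mathbf k)\prod_{j\le n}d\tau_j\prod_{j<n}\frac{d^2k_j}{(2\pi)^2}. \tag{A1}
$$

A closed loop has the weight $d\mu=-\frac1n\operatorname{tr}[d\nu_{\mathbf k_n}G(\tau_n-\tau_1,\mathbf k_n)]\,d^2k_n/(2\pi)^2$. Integrals over these weights include the sum over $n$, and $\int'$ means that $\tau_1=0$ is held fixed.

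At time $s$, a loop or open line has taken from the impurity the momentum

$$
\mathbf q(s)=\sum_{j=1}^n\mathbf k_j\left[\Theta(s-\tau_{j+1})-\Theta(s-\tau_j)\right],\qquad \tau_{n+1}=\tau_1. \tag{A2}
$$

We call $\mathbf q$ its *profile*. For an open line, $\mathbf k_n=\mathbf k$, and we call the term $j=n$ the closing line. With $u_j=|\tau_j-\tau_{j+1}|$, we have $\|\mathbf q\|\equiv\int ds\,|\mathbf q(s)|\le\sum_jk_ju_j$.

Let $e(\mathbf q)=\epsilon(\mathbf P-\mathbf q)-\epsilon(\mathbf P)$. For a set $A$ of profiles with sum $\mathbf q_A$, the impurity contributes the factor $\exp[-\int ds\,e(\mathbf q_A)]$. Its connected parts $\kappa$ are defined by a sum over partitions $\pi$ of $A$:

$$
e^{-\int ds\,e(\mathbf q_A(s))}=\sum_{\pi}\prod_{B\in\pi}\kappa(B). \tag{A3}
$$

By the linked-cluster theorem, an open line with profile $\mathbf q_0$, dressed by all closed loops, is multiplied by

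$$
W[\mathbf q_0]=\sum_{N\ge0}\frac1{N!}\int d\mu_1\cdots d\mu_N\;\kappa(\mathbf q_0,\mathbf q_1,\dots,\mathbf q_N). \tag{A4}
$$

Loops with $n=1$ have zero profile and drop out. The forward amplitude is

$$
\mathcal T(\mathbf P)=\int' d\nu_{\mathbf 0}\;W[\mathbf q_0]\Big|_{m=0}. \tag{A5}
$$

To insert $J^x_\downarrow(\tau)$, we add a source profile $-a(s)\hat{\mathbf x}$ to the arguments of $\kappa$ in Eq. (A4) and apply $-\delta/\delta a(\tau)$ at $a=0$. Call the result $\Phi_\tau[\mathbf q_0]$. A constant source only shifts $\mathbf P$, so

$$
\int d\tau\,\Phi_\tau[\mathbf q_0]=-\partial_{P_x}W[\mathbf q_0]. \tag{A6}
$$

The majority current lies on exactly one fermion loop. Removing its two adjacent propagators leaves an open line, and therefore

$$
K(\tau-\tau')=\int_{\mathbf k}\int\operatorname{tr}\!\left[d\nu_{\mathbf k}\,G(\tau_n-\tau',\mathbf k)\,J\,G(\tau'-\tau_1,\mathbf k)\right]\Phi_\tau[\mathbf q_0]. \tag{A7}
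$$

## Appendix B: Convergence uniformly in the gap

Below, $C$ denotes constants independent of $m$, $\mathbf k$ and the diagram. Put $\theta=c/16$. Choose $b$ such that each derivative of $\epsilon$ of order $r\ge2$, as a multilinear form, has norm at most $b^r$ for $|\operatorname{Im}\mathbf p|\le1$. For small $P$ and all real $\mathbf q$,

$$
e(\mathbf q)\ge-\tfrac32b^2Pq\ge-\theta q. \tag{B1}
$$

For $q\le P$ this follows from Taylor's theorem and $|\nabla\epsilon(\mathbf P)|\le b^2P$. For $q\ge P$ it follows from $e\ge-\epsilon(\mathbf P)\ge-b^2P^2/2$.

A *tree* on $A$ connects the profiles of $A$, without cycles, through *junctions*. A junction joins $r\ge2$ profiles and has the weight $b^r\int ds\prod_i|\mathbf q_i(s)|$, where the product runs over those profiles.

**Lemma 1.**

$$
|\kappa(A)|\le\prod_{i\in A}e^{\theta\|\mathbf q_i\|}\sum_{\text{trees on }A}\;\prod_{\text{junctions}}(\text{weight}). \tag{B2}
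$$

*If one profile is complex, with $|\operatorname{Im}\mathbf q|\le1$, the bound holds with the extra factor $\exp(\frac{b^2}2\int ds\,|\operatorname{Im}\mathbf q|^2)$.*

*Proof.* Cut off the time integral in Eq. (A3) at $s$, and call the resulting connected parts $\kappa_s$. Let $\nabla_Bf(\mathbf x)=f(\mathbf x+\mathbf q_B(s))-f(\mathbf x)$. Then

$$
\partial_s\kappa_s(A)=-\sum_\pi\Big[\prod_{B\in\pi}\nabla_B\,e\Big](0)\;\prod_{B\in\pi}\kappa_s(B). \tag{B3}
$$

To verify this, insert it into the derivative of the right side of Eq. (A3). Each product $\prod_{B\in\pi}\kappa_s(B)$ acquires the coefficient $-[\prod_B(1+\nabla_B)-1]e(0)=-e(\mathbf q_A)$, as required. Equation (A3) determines $\kappa_s$ uniquely, so Eq. (B3) follows.

The one-block term of Eq. (B3) is $-e(\mathbf q_A)\kappa_s(A)$. By Eq. (B1), it causes growth at a rate of at most $\theta\sum_i|\mathbf q_i|$. A difference of order $r\ge2$ is bounded by $b^r\prod_B|\mathbf q_B|$. Thus $v_s(A)=|\kappa_s(A)|\exp(-\theta\sum_i\int^s|\mathbf q_i|)$ is at most $1$ for a single profile, and otherwise satisfies

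$$
v_s(A)\le\int^sds'\sum_{|\pi|\ge2}b^{|\pi|}\prod_{B\in\pi}\Big[v_{s'}(B)\sum_{i\in B}|\mathbf q_i(s')|\Big].
$$

The tree sum with all junction times below $s$ obeys this recursion with equality, as one sees by removing the latest junction. Induction on $|A|$ gives Eq. (B2). For a complex profile, use $\operatorname{Re}e(\mathbf q)\ge e(\operatorname{Re}\mathbf q)-\frac{b^2}2|\operatorname{Im}\mathbf q|^2$ in the one-block term. ∎

To sum over loops, we bound each propagator of duration $u$ by

$$
\ell(u,k)=\left(1+k^{-1/2}+u^{1/2}\right)e^{-cku/2}. \tag{B4}
$$

Since $k^{-3/2}$ is integrable in two dimensions, there is a finite $I$ with

$$
2\int_0^\infty du\int_{\mathbf k}\ell\,e^{4\theta ku}\le I,\qquad \sup_u\int_{\mathbf k}\ell\,e^{4\theta ku}\le I. \tag{B5}
$$

Let $T$ be the length of the time interval spanned by a loop. Every instant in this interval is crossed by at least two lines. Hence $T\le\sum_{i<j}\min(u_i,u_j)$, and

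$$
1+T\le\prod_{j=1}^n\left(1+\sqrt{u_j}\right). \tag{B6}
$$

The same holds for an open line if its closing line is included.

Define $d\bar\mu=\frac{2|g|^n}{n}\prod_j\ell(u_j,k_j)\,d\tau_j\,d^2k_j/(2\pi)^2$, so that $(1+T)|d\mu|\le d\bar\mu$. Time translation invariance and $\|\mathbf q\|\le e^{\theta\|\mathbf q\|}/\theta$ give

$$
X\equiv\int d\bar\mu\,|\mathbf q(s)|\,e^{3\theta\|\mathbf q\|}=\int'd\bar\mu\,\|\mathbf q\|\,e^{3\theta\|\mathbf q\|}\le\frac2\theta\sum_{n\ge2}\frac{(|g|I)^n}{n}. \tag{B7}
$$

Let $f(X)=b(e^{bX}-1)$. We choose $g_0<1/I$ so that $Xf'(X)\le\theta/2$ for $|g|\le g_0$. This choice is independent of $m$.

**Lemma 2.** *Let $|g|\le g_0$, and let $\tau_*$ be any time in the interval, of length $T_0$, spanned by the open line. Then*

$$
|W[\mathbf q_0]|\le e^{2\theta\|\mathbf q_0\|},\qquad\int d\tau\,(1+|\tau-\tau_*|)\,|\Phi_\tau[\mathbf q_0]|\le C(1+T_0)\,e^{3\theta\|\mathbf q_0\|}. \tag{B8}
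$$

*The second bound also holds with $|\tau-\tau_*|$ and $T_0$ both omitted. All series converge absolutely.*

*Proof.* We claim that all trees of closed loops attached to a given profile $\mathbf q$ sum to at most $e^{\theta\|\mathbf q\|}$, and use induction on their depth. By the induction hypothesis, each loop attached to a junction contributes at most $X$, including its descendants and its exponential from Eq. (B2). A junction attached to $\mathbf q$ then contributes at most

$$
\|\mathbf q\|\sum_{r\ge2}\frac{b^rX^{r-1}}{(r-1)!}=\|\mathbf q\|f(X).
$$

The sum over the number of junctions exponentiates, and $f(X)\le Xf'(X)\le\theta$. This proves the claim and the bound on $W$.

In the bound for $\Phi_\tau$, only trees in which the source meets a single junction survive. Such a tree has a unique path from $\mathbf q_0$ to the source. Consecutive loops on this path overlap in time, so $1+|\tau-\tau_*|$ is at most the product of the factors $1+T$ along it.

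Now integrate along the path, starting from the source. Each junction, with its side branches, gives at most $f'(X)$. Each intermediate loop gives at most $X/\theta$. The open line gives $(1+T_0)\|\mathbf q_0\|e^{2\theta\|\mathbf q_0\|}$. The sum over path lengths is geometric, with ratio $Xf'(X)/\theta\le1/2$. ∎

At finite area and projection time, the correlators are ratios of entire functions of $g$, so they equal their Taylor series wherever these converge. Our bounds are uniform in the projection time. They are also uniform in large areas if the Dirac point is placed at the centre of a cell of the momentum grid. The limits can thus be taken term by term.

For $m\ne0$, Eq. (B4) leaves a factor $e^{-c|m|u/2}$ of each propagator unused. The lines of a tree cover the interval between the two currents, so $K$ decays exponentially. Its Fourier transform is then analytic at zero frequency, which justifies the analytic continuation behind Eq. (2).

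## Appendix C: Jump of the Hall drag

Insert Eq. (A7) into Eq. (2), fix $\tau_1=0$, and integrate over $\tau$ and $\tau'$. Let $\tau_>$ and $\tau_<$ be the later and earlier of $\tau_1,\tau_n$, and let $u=\tau_>-\tau_<$. The regions $\tau'>\tau_>$, $\tau'<\tau_<$ and $\tau_<<\tau'<\tau_>$ give, in this order,

$$
\begin{aligned}
\int d\tau'\,(\tau-\tau')\,G(\tau_n-\tau')JG(\tau'-\tau_1)={}&\eta_>\Pi_1J\Pi_2\left[\frac1{(2h)^2}-\frac{\tau-\tau_>}{2h}\right]\\
&-\eta_<\Pi_2J\Pi_1\left[\frac1{(2h)^2}+\frac{\tau-\tau_<}{2h}\right]\\
&+u\,e^{-E_\alpha u}\,\Pi_\alpha J\Pi_\alpha\left[\tau-\frac{\tau_1+\tau_n}2\right].
\end{aligned} \tag{C1}
$$

Each of $\eta_\gtrless$ equals $e^{-E_1u}$ or $e^{-E_2u}$, and $\alpha$ equals 1 or 2, depending on the order of $\tau_1$ and $\tau_n$.

**Regular terms.** Every term without $1/(2h)^2$ is bounded by $Ck^{-1}e^{-cku/2}|\tau-\tau_*|$ for a suitable $\tau_*$. Apply Eqs. (B8) and (B6). The internal lines give the convergent sum $\sum_n|g|^nI^{n-1}$. The closing line leaves

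$$
(1+\sqrt u)\,e^{-cku/2+3\theta ku}\le Ck^{-1/2}.
$$

The $\mathbf k$ integrand is therefore $O(k^{-3/2})$, uniformly in $m$. The integrand of each diagram is continuous in $m$ when none of its momenta vanishes. By dominated convergence, the regular terms are continuous at $m=0$.

**Singular terms.** By Eq. (A6), the remaining terms contribute

$$
-in_\downarrow\int_{\mathbf k}\frac{\operatorname{tr}[R_<\Pi_2J\Pi_1-R_>\Pi_1J\Pi_2]}{(2h)^2},\qquad R_\gtrless=\int'd\nu_{\mathbf k}\,\eta_\gtrless\,\partial_{P_x}W[\mathbf q_0]. \tag{C2}
$$

We show in four steps that

$$
\|R_\gtrless(\mathbf k,m)-\partial_{P_x}\mathcal T\|\le C(k^2+m^2)^{1/4}. \tag{C3}
$$

(i) Setting $\mathbf k=0$ in the two outer vertices $w$ costs $O(k)$.

(ii) Next set $\mathbf k=0$ in $\mathbf q_0$. Each $\kappa$ is analytic in the closing momentum. A complex shift of this momentum of size $1/(1+u)$ changes the bounds of Lemmas 1 and 2 only by a constant factor. Cauchy's estimate then bounds the change of $\partial_{P_x}W$ by

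$$
Ck(1+u)\,e^{3\theta ku}\prod_{j<n}e^{3\theta k_ju_j}.
$$

After multiplication by $\eta_\gtrless\le e^{-cku}$, the factor in front of the product is at most $C(k+\sqrt{ku})$. The factor $\sqrt u\le\sum_{j<n}\sqrt{u_j}$ is absorbed by the majorants $\ell$ of the internal lines. The cost is $O(k^{1/2})$.

(iii) Replace $\eta_\gtrless$ by $1$. Since $1-\eta_\gtrless\le C(k^2+m^2)^{1/4}\sqrt u$, the same absorption gives a cost $O((k^2+m^2)^{1/4})$.

(iv) Set $m=0$ in all remaining propagators, one at a time. The energies change by at most $|m|$ and the projectors by at most $C\min(1,|m|/k_j)$. Hence

$$
\|G_m-G_0\|\le C|m|^{1/2}\,\ell(u_j,k_j).
$$

No duration factor is needed in this step, so the prefactor in $\ell$ is free for this use. A diagram of order $g^N$ has at most $N$ propagators, and a factor $N$ does not affect convergence for $|g|<g_0$. The cost is $O(|m|^{1/2})$.

This proves Eq. (C3). Replacing $R_\gtrless$ by $\partial_{P_x}\mathcal T$ in Eq. (C2) thus changes the integrand by $O(k^{-3/2})$, and the change is again continuous in $m$. We conclude that

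$$
\sigma_{\downarrow\uparrow}=n_\downarrow\,\mathcal S[\partial_{P_x}\mathcal T]+\text{a function continuous at }m=0.
$$

With Eq. (4), this proves part (b).

All bounds hold for complex $g$. Thus $\lambda$ and $\sigma_{\downarrow\uparrow}$ are analytic in $|g|<g_0$ and bounded uniformly in $m$ on smaller discs, which proves part (a).

For part (c), both currents are source profiles and no open line occurs. Trees in which the two sources share a junction are proportional to $\delta(\tau)$ and have no first moment. For all other trees, the path sum of Lemma 2 bounds the first moment uniformly in $m$. Dominated convergence gives continuity. ∎

## Appendix D: Low orders in the continuum model

Closed loops first contribute to Eq. (A5) at order $g^4$. Below this order, $W=\exp[-\int ds\,e(\mathbf q_0)]$. At finite $\mathbf P$, set

$$
D_p=E_2(\mathbf k)+e(\mathbf k),\quad D_h=E_1(\mathbf k')+e(-\mathbf k'),\quad D_{ph}=E_2(\mathbf k)+E_1(\mathbf k')+e(\mathbf k-\mathbf k').
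$$

Their $\mathbf P$ gradients are $-\mathbf k/M$, $\mathbf k'/M$ and $(\mathbf k'-\mathbf k)/M$.

The second-order amplitude is $g^2\mathcal G$, where $\mathcal G=\int_{\mathbf k}[\Pi_1/D_h(\mathbf k)-\Pi_2/D_p(\mathbf k)]$. With $y=k^2/h$ and $\alpha_\pm=1/2M\pm d_2$,

$$
\lambda_2=-\frac1{2M}\int_{\mathbf k}\frac{k_x^2}{h}\left(\frac1{D_p^2}-\frac1{D_h^2}\right)=-\frac1{8\pi M}\int_0^{1/d_\Lambda}dy\left[\frac1{(1+\alpha_+y)^2}-\frac1{(1+\alpha_-y)^2}\right],
$$

which gives Eq. (8).

At third order, two particle lines or two hole lines do not overlap in time, so their contributions factorize. A particle and a hole line do overlap, and give $-\{\Pi_2(\mathbf k),\Pi_1(\mathbf k')\}(D_p^{-1}+D_h^{-1})/D_{ph}$. The coefficient of $g^3$ in $\mathcal T$ is therefore

$$
\mathcal G^2-\frac1M\int_{\mathbf k}\int_{\mathbf k'}\frac{\mathbf k\cdot\mathbf k'\;\{\Pi_2(\mathbf k),\Pi_1(\mathbf k')\}}{D_pD_hD_{ph}}. \tag{D1}
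$$

The $\sigma_x$ component of the anticommutator is $(k_x/h-k_x'/h')/2$. Differentiating in $P_x$ and using rotational invariance gives Eq. (9).

For $d_2=0$ and $M\to\infty$, the three denominators become $h$, $h'$ and $h+h'$. Only terms quadratic in $\mathbf k\cdot\mathbf k'$ survive the angular average. For $\Lambda\to\infty$, the substitution $x=|d_1|k^2/h$ gives

$$
M^2\lambda_3\to\frac34\int_{\mathbf k}\int_{\mathbf k'}\frac{(\mathbf k\cdot\mathbf k')^2}{h^2h'^2(h+h')}=\frac{3}{32\pi^2|d_1|^3}\int_0^1\!\!\int_0^1\frac{xx'\,dx\,dx'}{(x+x')(1-xx')}.
$$

The last integrand equals $[(x+x')(1-xx')]^{-1}-(x+x')^{-1}$. The integral of $(x+x')^{-1}$ is $2\ln2$. With $x=\tanh v$, the integral of the first term is

$$
\int_0^\infty\!\!\int_0^\infty\frac{dv\,dv'}{\sinh(v+v')\cosh(v-v')}=\int_0^\infty ds\,\frac{\arctan(\sinh s)}{\sinh s}=\int_0^{\pi/2}\frac{\varphi\,d\varphi}{\sin\varphi}=2\mathsf G.
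$$

This proves Eq. (10).

Finally, $\sigma_xH_\uparrow^T(-\mathbf k)\sigma_x=h_0-\mathbf h(\mathbf k)\cdot\boldsymbol\sigma$. Up to constants, the transformation $\psi_{\mathbf k}\to\sigma_x(\psi^\dagger_{-\mathbf k})^T$ therefore maps $(g,d_2)$ to $(-g,-d_2)$. It reverses $J_\uparrow$ and leaves $J_\downarrow$ unchanged, which gives the symmetry used in Sec. IV A. Reference [5] gives an analogous argument for the Haldane model.

## Appendix E: Heavy impurity at arbitrary coupling

In the frame of the impurity [16], $H=H_{\rm stat}+(\mathbf P-\mathbf Q)^2/2M$. Here $\mathbf Q=\sum_{\mathbf k}\mathbf k\,\psi_{\mathbf k}^\dagger\psi_{\mathbf k}$, and $H_{\rm stat}$ describes a static scatterer. At $\mathbf P=0$ the impurity current is $-\mathbf Q/M$. The term of order $1/M$ in $K$ is thus a free-fermion bubble, built from the exact propagator

$$
\mathbb G_{\mathbf k\mathbf k'}(\omega)=G(\omega,\mathbf k)\delta_{\mathbf k\mathbf k'}+\frac{G(\omega,\mathbf k)\,t(\omega)\,G(\omega,\mathbf k')}{A_0},\qquad t(\omega)=\Big[\frac1g-\int_{\mathbf k}G(\omega,\mathbf k)\Big]^{-1},
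$$

where $G(\omega,\mathbf k)=(i\omega-H_\uparrow)^{-1}$. With $\omega_\pm=\omega\pm\Omega/2$,

$$
\sigma_{\downarrow\uparrow}=-\frac{n_\downarrow}M\,\partial_\Omega\int\frac{d\omega}{2\pi}\sum_{\mathbf k,\mathbf k'}k_x'\operatorname{tr}\!\left[J(\mathbf k)\,\mathbb G_{\mathbf k\mathbf k'}(\omega_-)\,\mathbb G_{\mathbf k'\mathbf k}(\omega_+)\right]\Big|_{\Omega=0}.
$$

We may replace $k'_x$ by $k'_x-k_x$, because $\mathbb G(\omega_-)\mathbb G(\omega_+)=[\mathbb G(\omega_-)-\mathbb G(\omega_+)]/i\Omega$ integrates to zero. The Kronecker deltas then drop out, leaving

$$
\sigma_{\downarrow\uparrow}=n_\downarrow\,\partial_\Omega\int\frac{d\omega}{2\pi}\int_{\mathbf k}\operatorname{tr}\!\left[J\,G(\omega_-,\mathbf k)\,\Gamma\,G(\omega_+,\mathbf k)\right]\Big|_{\Omega=0}, \tag{E1}
$$

$$
\Gamma=t(\omega_-)\,\mathcal N\,t(\omega_+),\qquad\mathcal N=\frac1M\int_{\mathbf k'}(k_x-k'_x)\,G(\omega_-,\mathbf k')\,G(\omega_+,\mathbf k').
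$$

At $m=0$ we have $h^2-h_0^2=k^2[1+(d_1^2-d_2^2)k^2]$. For $\omega=\Omega=m=k=0$, elementary integration gives

$$
t_0=\operatorname{diag}\left(\frac{g}{1-g/g_A},\,\frac g{1-g/g_B}\right),\qquad\mathcal N_0=-\frac1M\int_{\mathbf k}k_xH_\uparrow^{-2}=\frac{d_2\,\sigma_x}{4\pi M(d_\Lambda^2-d_2^2)}. \tag{E2}
$$

It remains to show that only $\Gamma_0=t_0\mathcal N_0t_0$ contributes to the jump. Let $\rho^2=\omega^2+m^2+k^2$ and $l=\ln(2+1/|\omega|)$. The bound $\|G\|\le C/\rho$ and the resolvent identity show that $\int_{\mathbf k}G$ and $\mathcal N$ differ from their values at the origin by $O(\rho l)$.

For $g\ne g_{A,B}$ and small $|m|$, the matrix $t$ is therefore bounded near $\omega=0$. It is bounded elsewhere because $H_{\rm stat}$ is Hermitian. It follows that $\partial_\omega t=O(l)$. Since $\mathcal N$ is even in $\Omega$, at $\Omega=0$ we obtain

$$
\Gamma-\Gamma_0=O(\rho l),\qquad\partial_\Omega\Gamma=O(l^2).
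$$

Replacing $\Gamma$ by $\Gamma_0$ thus changes the integrand of Eq. (E1) by at most $Cl^2/(\omega^2+k^2)$. This bound is integrable and independent of $m$, so the change is continuous at $m=0$. The remaining term is $n_\downarrow\mathcal S[\Gamma_0]$, and Eqs. (4) and (E2) give Eq. (12).

At $m=0$, the ratio of the single-particle determinants with and without the scatterer is $(1-g/g_A)(1-g/g_B)$. The levels are monotonic in $g$, so exactly one level crosses zero at each pole of Eq. (12).

As a check, take $M\to\infty$ in Eq. (A5) instead. Order by order, $M\partial_{P_x}W\to\int ds\,q_{0,x}(s)$. Since $\int d\tau\,\tau\,G(\tau,\mathbf k)=-H_\uparrow^{-2}$, the open lines sum to $\partial_{P_x}\mathcal T=t_0\mathcal N_0t_0$. The two derivations agree to all orders in $g$.
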